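\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{remark}[thm]{\bfseries Remark}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}
\title{Discrete Convexity in Hereditary Classes of Constraint Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that M${}^\natural$-convexity accounts for all hereditary classes of constraint problems that avoid one obstruction.
In a CSP of bounded arity, each assignment induces an independence system, and the joint winner property (JWP) asks that this system be a matroid.
Suppose only that, for a fixed $m$, it never has $m$ disjoint three-vertex paths as a minor.
We prove that the feasible assignments are then covered, up to $O(\log n)$ variables each, by $n^{O(\log n)}$ instances with the JWP.
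This gives a dichotomy for all hereditary classes in every arity: the problem of extending a partial assignment as far as possible either has a quasi-polynomial-time approximation scheme or is NP-hard to approximate within an absolute constant.
For binary constraints the cover is exact and of polynomial size.
It yields a P versus NP-complete dichotomy for all hereditary classes, and an extension to general-valued costs.
\end{abstract}

\section{Introduction}
Hybrid restrictions on {\it valued constraint satisfaction problems (VCSPs)} constrain the cost functions and the way they overlap at the same time.
A basic example is the {\it joint winner property (JWP)} of Cooper--\v{Z}ivn\'{y}~\cite{CZ11}, a condition on binary costs that guarantees polynomial-time solvability.
Iwamasa--Murota--\v{Z}ivn\'{y}~\cite{IMZ18} explained this guarantee through {\it M${}^\natural$-convex intersection}~\cite{Mur03}.
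Hirai--Iwamasa--Murota--\v{Z}ivn\'{y}~\cite{HIMZ19} then showed how to recognize the finite-valued binary instances that are sums of two quadratic M-convex functions.

The JWP is a {\it hereditary} condition: it restricts the pattern of costs that a single assignment may induce, and it survives the deletion of variables.
Cooper--\v{Z}ivn\'{y}~\cite{CZ12} classified conditions of this kind that concern binary constraints on three variables.
This leaves two questions.
What happens when the conditions involve any number of variables and the constraints have higher arity?
Is M${}^\natural$-convexity one source of efficient algorithms among many, or essentially the only one?

We identify a single obstruction, the disjoint union $mP_3$ of $m$ three-vertex paths.
A class that contains it for every $m$ is hard, and every other class reduces to the JWP.
Our results are the following.
\begin{itemize}
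\item We prove a covering theorem in every arity (Theorem~\ref{thm:cover}).
If an instance excludes $mP_3$ as a minor, then quasi-polynomially many instances with the JWP cover its feasible assignments, up to logarithmically many variables.
In particular, an independence system with circuits of bounded size and no $mP_3$ minor is close to a union of few matroids.
\item We deduce an approximation dichotomy for all hereditary classes of bounded arity (Theorem~\ref{thm:dichotomy}).
On the tractable side, any M${}^\natural$-concave function can also be approximately maximized over a member of the class (Theorem~\ref{thm:concave}).
\item For binary constraints we obtain exact dichotomies (Theorem~\ref{thm:binary}).
One covers all hereditary classes of CSPs.
The other covers a family of general-valued classes that includes the JWP itself.
\end{itemize}
For arity at least three our algorithms are approximate and quasi-polynomial.
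We do not settle the complexity of exact satisfiability there (Remark~\ref{rem:limits}).

The closest earlier work comes from graph theory.
Building on an argument of Farber~\cite{Far89}, Lozin--Mosca~\cite{LM12} and Lozin~\cite{Loz17} covered the independent sets of an $mP_3$-free graph by polynomially many induced disjoint unions of cliques.
Galby--Lima--Munaro--Nikabadi~\cite{GLMN25} gave a full proof and, following~\cite{CHS24}, combined it with bipartite matching to solve list coloring problems.
Our binary cover is an adaptation of that argument.
For hypergraphs of bounded rank, Yolov~\cite{Yol16} showed that excluding a matching as a minor leaves only polynomially many maximal independent sets.
Excluding $mP_3$ is a much weaker assumption, since it admits all matroids.
Our proof for higher arity measures progress by counting shattered families.
This device goes back to Pajor~\cite{Paj85}, and its use in a halving argument is taken from Alon--Hanneke--Holzman--Moran~\cite{AHHM21}.

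\paragraph{Notations.}
We write $\mathbf{Q}$ and $\mathbf{Q}_+$ for the rationals and the nonnegative rationals, and put $\overline{\mathbf{Q}}_+ := \mathbf{Q}_+ \cup \{+\infty\}$ and $[r] := \{1,\dots,r\}$.
The set $X \cup \{u\}$ is abbreviated to $X+u$.
Logarithms are to base two.
The arity $k \geq 2$ and the parameter $m \geq 1$ are fixed, and implied constants may depend on them unless the dependence is displayed.

\section{Preliminaries}
\paragraph{Independence Systems.}
An {\it independence system} on a finite set $E$ is a nonempty family $\mathcal{I} \subseteq 2^E$ closed under taking subsets.
Its {\it circuits} are the minimal sets outside $\mathcal{I}$.
For $Z \in \mathcal{I}$ and $E' \subseteq E \setminus Z$, the system $\{X \subseteq E' \mid X \cup Z \in \mathcal{I}\}$ is a {\it minor} of $\mathcal{I}$.
It is a {\it restriction} if $Z=\emptyset$, and the {\it contraction} by $Z$ if $E' = E \setminus Z$.
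A class of independence systems is {\it hereditary} if it is closed under isomorphism and restriction.

We identify a graph with its system of independent sets.
Thus $mP_3$ has elements $b_i,p_i,q_i$ and circuits $\{b_i,p_i\}$, $\{b_i,q_i\}$ for $i \in [m]$.
A {\it fork} $(Z;b,p,q)$ consists of a set $Z$ and distinct elements $b,p,q \notin Z$ such that
\begin{align}\label{eq:fork}
Z+b,\ Z+p+q \in \mathcal{I}, \qquad Z+b+p,\ Z+b+q \notin \mathcal{I}.
\end{align}
In other words, a fork exhibits a $P_3$ minor.

\begin{lem}\label{lem:fork}
An independence system is a matroid if and only if it has no fork.
If all circuits have size at most $k$ and $(Z;b,p,q)$ is a fork, then $(Z';b,p,q)$ is a fork for some $Z' \subseteq Z$ with $|Z'| \leq 2k-4$.
\end{lem}
The first statement is the local form of the augmentation axiom~\cite[Theorem~39.1]{Sch03}.
For the second, take a circuit in $Z+b+p$ and a circuit in $Z+b+q$.
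They contain $\{b,p\}$ and $\{b,q\}$, respectively, and we let $Z'$ consist of their other elements.

\paragraph{Joint Winner Property.}
Consider $r$ variables with nonempty finite domains $D_1,\dots,D_r$.
The elements of $U := \{(i,a) \mid i \in [r],\ a \in D_i\}$ are called {\it literals}, and $n := |U|$.
We assume $n \geq 2$.
Two distinct literals {\it clash} if they belong to the same variable.
An {\it assignment} is a subset of $U$ with no clash, and it is {\it complete} if it has size $r$.

A {\it CSP instance of arity $k$} is given by a list of {\it nogoods}, which are nonempty assignments of size at most $k$.
A set of literals is {\it feasible} if it is an assignment and contains no nogood.
The {\it pattern} of an assignment $A$ is the independence system on $A$ formed by its feasible subsets.
We say that the instance has the {\it JWP} if every pattern is a matroid, or equivalently, if the indicator function of every pattern is M${}^\natural$-convex.
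By Lemma~\ref{lem:fork}, this can be tested in polynomial time.

A {\it binary VCSP instance} asks for a complete assignment $A$ minimizing
\begin{align}\label{eq:f}
f(A) = \sum_{u \in A} h_u + \sum_{\{u,v\} \subseteq A} h_{uv},
\end{align}
where $h_u \in \mathbf{Q}_+$, and $h_{uv} \in \overline{\mathbf{Q}}_+$ is given for literals of distinct variables.
Here an assignment $A$ is called feasible if $f(A) < +\infty$, and its {\it cost pattern} is the symmetric array $(h_{uv})$ indexed by distinct $u,v \in A$.
A {\it bad triangle} is an assignment of size three in which the smallest of the three binary costs is attained only once.
The JWP of~\cite{CZ11} says that there is no bad triangle.
When all binary costs lie in $\{0,+\infty\}$, a bad triangle is an induced $P_3$ in the graph of infinite costs, so the two definitions of the JWP agree.

\begin{thm}[\cite{CZ11}; see also~\cite{IMZ18}]\label{thm:CZ}
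Binary VCSP instances with no bad triangle can be solved in polynomial time.
\end{thm}

In higher arity, the JWP holds whenever the feasible sets are the assignments independent in some matroid on $U$.
It also holds for the extremal instances studied by Guo--Jerrum--Liu~\cite{GJL19}, in which the nogoods inside any one assignment are disjoint.

\section{Joint Winner Property in Hereditary Classes}
This section states the results.
The algorithms are described in Section~\ref{sec:algo}, and the proofs are given in Section~\ref{sec:proofs}.

\paragraph{Covering Theorem.}
Call a CSP instance {\it $m$-tame} if none of its patterns has an $mP_3$ minor.
The $1$-tame instances are those with the JWP.
Our main theorem reduces every $m$ to this case.

\begin{thm}\label{thm:cover}
There is a constant $C=C(k,m)$ with the following property.
Given an $m$-tame instance $I$ of arity $k$, one can construct in time $n^{O(\log n)}$ a list of instances of arity $k$ on the same literals such that:
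\begin{itemize}
\item[{\rm (a)}] every listed instance has the JWP;
\item[{\rm (b)}] every set feasible in a listed instance is feasible in $I$;
\item[{\rm (c)}] every set feasible in $I$ becomes feasible in some listed instance after at most $C \log n$ of its literals are removed.
\end{itemize}
\end{thm}

An independence system can be viewed as an instance whose domains are singletons.
The listed instances are then matroids.
Hence a system with circuits of size at most $k$ and no $mP_3$ minor contains $n^{O(\log n)}$ matroids that cover each independent set up to $O(\log n)$ elements.

For minor-closed classes the hypothesis is necessary.
A matroid contained in $tP_3$ misses $\{b_i\}$ or $\{p_i,q_i\}$ for each $i \in [t]$.
So it covers only $t^{O(\log t)}$ of the $2^t$ maximal independent sets in this sense.

\begin{remark}
\upshape
For graphs, the matroids can be chosen as restrictions~\cite{LM12,Loz17,GLMN25}.
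This fails in higher arity.
Add to $tP_3$ the circuits $\{p_i,q_i,p_j,q_j\}$ for all $i \neq j$.
The resulting system has no $2P_3$ minor.
A restriction that is a matroid omits an element of each path, so it contains at most $2^t$ of the $3^t$ independent sets with one element in each path.
A loss of $O(\log t)$ elements changes this count only by a quasi-polynomial factor.
Thus the cover has to introduce new nogoods with more than one literal, here the pairs $\{p_i,q_i\}$.
\end{remark}

\paragraph{Dichotomy in Every Arity.}
Let $\mathcal{C}$ be a hereditary class of independence systems whose circuits have size at most $k$.
The {\it extension problem} for $\mathcal{C}$ is the following:
\begin{description}
\setlength{\itemsep}{-2pt}
\item[Given:] An instance of arity $k$ whose patterns all belong to $\mathcal{C}$, and a feasible set $T_0$.
The variables not assigned by $T_0$ are called {\it free}.
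\item[Task:] Find a largest assignment $X$ to free variables such that $T_0 \cup X$ is feasible.
\end{description}

\begin{thm}\label{thm:dichotomy}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for every such class $\mathcal{C}$.
\begin{itemize}
\item[{\rm (1)}] Suppose that, for some $m$, no member of $\mathcal{C}$ has an $mP_3$ minor.
Then, for every $\varepsilon \in (0,1)$, the extension problem has a $(1-\varepsilon)$-approximation algorithm running in time $n^{O(\varepsilon^{-1}\log n)}$.
\item[{\rm (2)}] Otherwise it is NP-hard to distinguish inputs in which all free variables can be assigned from inputs in which at most a $1-\varepsilon_0$ fraction can.
This holds for domains of size at most three.
\end{itemize}
\end{thm}

Theorem~\ref{thm:cover} also extends M${}^\natural$-convex intersection, in approximate form, beyond matroids.

\begin{thm}\label{thm:concave}
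Let $\mathcal{I}$ be an independence system on $n$ elements, given by circuits of size at most $k$, with no $mP_3$ minor.
Let $g$ be an M${}^\natural$-concave set function with $g(\emptyset)=0$, given by a value oracle and allowed to take the value $-\infty$.
Then, for every $\varepsilon \in (0,1)$, a set $X \in \mathcal{I}$ with $g(X) \geq (1-\varepsilon)\max_{S \in \mathcal{I}} g(S)$ can be found in time $n^{O(\varepsilon^{-1}\log n)}$.
\end{thm}
A special case is the problem of finding a heaviest common independent set of $\mathcal{I}$ and an arbitrary matroid.

\paragraph{Exact Dichotomies for Binary Constraints.}
In a binary VCSP instance, two literals are {\it compatible} if they belong to distinct variables and the cost between them is finite.
Two sets are compatible if each literal of one is compatible with each literal of the other.
Let $N(X)$ be the set of literals compatible with all literals of $X$.

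A {\it cell} is a pair $(T,K)$ in which $T$ is feasible and $K \subseteq N(T)$ contains no bad triangle.
It {\it covers} $S$ if $T \subseteq S \subseteq T \cup K$.
Fixing $T$ and restricting the other domains to $K$ gives an instance with the JWP, since the costs between $T$ and $K$ become unary.

\begin{thm}\label{thm:cells}
Suppose that a binary VCSP instance has no $m$ pairwise compatible bad triangles.
Then one can list, in time $n^{O(m)}$, cells that cover all feasible assignments.
Consequently the instance can be solved with $n^{O(m)}$ calls to the algorithm of Theorem~\ref{thm:CZ}.
\end{thm}

Call a class of cost patterns {\it admissible} if it satisfies three conditions.
\begin{description}
\setlength{\itemsep}{-2pt}
\item[Condition 1:] It is closed under renaming and deleting indices.
\item[Condition 2:] There is a finite set $\Omega$ with $\{0,+\infty\} \subseteq \Omega \subseteq \overline{\mathbf{Q}}_+$ such that membership depends only on how the costs compare with each other and with the elements of $\Omega$.
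\item[Condition 3:] If the indices of a member split into two parts with only finite costs between them, then replacing these costs by $0$ gives a member.
\end{description}
The patterns satisfying the JWP form an admissible class.
So does every hereditary class of graphs, with edges read as $+\infty$ and non-edges as $0$.

\begin{thm}\label{thm:binary}
\begin{itemize}
\item[{\rm (1)}] Let $\mathcal{C}$ be any hereditary class of graphs, and consider the binary CSP instances whose patterns lie in $\mathcal{C}$.
If $mP_3 \notin \mathcal{C}$ for some $m$, they can be solved in polynomial time, even with arbitrary unary costs.
Otherwise their satisfiability is NP-complete.
\item[{\rm (2)}] Let $\mathcal{C}$ be an admissible class, and consider the binary VCSP instances whose cost patterns lie in $\mathcal{C}$.
If, for some $m$, no member of $\mathcal{C}$ has $m$ pairwise compatible bad triangles, they can be solved in polynomial time.
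Otherwise they are NP-hard.
\end{itemize}
Both hardness statements hold for domains of size at most three.
\end{thm}

For large $m$, the three-vertex induced subgraphs of $mP_3$ are exactly those with zero, one or two edges.
Hence part~(1) contains the triangle dichotomies for CSPs in~\cite[Section~3]{CZ12} with unrestricted domains.

\begin{remark}\label{rem:limits}
\upshape
For $k \geq 3$ we do not know whether the loss in Theorem~\ref{thm:cover}(c) can be removed, or whether the list can have polynomial length.
Nor do we know whether instances of arity $k$ with the JWP can be solved exactly in polynomial time.
In Theorem~\ref{thm:binary}(2), Condition~3 is a real restriction: it excludes the finite-valued class that is solved by nonbipartite matching in~\cite{CZ12}.
\end{remark}

\section{Algorithms}\label{sec:algo}
\paragraph{Covering in Arbitrary Arity.}
Put $c := k(k+2)$.
A pair $(Y,L)$ of feasible sets is {\it deficient} if $Y \cup L$ is an assignment of size at most $c$ and
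\begin{align*}
|W| < |L| \quad \text{for every feasible $W$ with } Y \subseteq W \subseteq Y \cup L.
\end{align*}
Such a pair is a small violation of the augmentation axiom.
In particular, $Y \cup L$ is infeasible.
A fork of a pattern with $|Z| \leq 2k-4$ gives the deficient pair $(Z+b,\,Z+p+q)$.

A set $\{(Y_1,L_1),\dots,(Y_t,L_t)\}$ of deficient pairs is {\it shattered over} $T \subseteq U$ if
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $T \cup \bigcup_{i} (Y_i \cup L_i)$ is an assignment, and
\item $T \cup X_1 \cup \dots \cup X_t$ is feasible for every choice of $X_i \in \{Y_i,L_i\}$.
\end{itemize}
Let $\Sh(T)$ be the collection of sets shattered over $T$, and put $\Phi(T) := |\Sh(T)|$.
The collection $\Sh(T)$ can only shrink as $T$ grows.
It is empty when $T$ is infeasible, and it contains the empty set when $T$ is feasible.
For feasible $T$, call $X \subseteq U$ {\it $T$-heavy} if
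\begin{align*}
\Phi(T \cup X) > \Phi(T)/2.
\end{align*}

\begin{description}
\item[Algorithm for Theorem~\ref{thm:cover}:]
\item[Step 1:] Enumerate $\Sh(\emptyset)$.
\item[Step 2:] For every feasible $T$ with $|T| \leq c \log \Phi(\emptyset)$, do the following:
\begin{description}
\item[Step 2-1:] Form the instance $I_T$ whose nogoods are the assignments of size at most $k$ that are not $T$-heavy.
\item[Step 2-2:] Output $I_T$ if it has the JWP. \qed
\end{description}
\end{description}

\paragraph{Local Search under the JWP.}
An instance with the JWP need not come from a matroid on $U$, so matroid intersection does not apply directly.
We use local search instead.
Fix an integer $t \geq 1$ and start from $X=\emptyset$.
As long as there is a feasible $X'$ with $|X'|=|X|+1$ and $|X' \setminus X| \leq t$, replace $X$ by $X'$.
This takes time $n^{O(t)}$.

\begin{lem}\label{lem:local}
If the instance has the JWP, then the final set $X$ satisfies $|S| \leq (1+1/t)|X|$ for every feasible $S$.
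\end{lem}
For matroid intersection this is the familiar bound on the length of a shortest augmenting path~\cite{Cun86}.

\paragraph{Covering in Arity Two.}
The following procedure takes a set $W=\{u_1,\dots,u_s\}$ of literals and returns cells inside $W$.
It follows the scheme of~\cite{LM12,Loz17,GLMN25}.
The fixed part $T$ of a cell takes care of finite costs and of literals that share a variable.
Write $W_i := \{u_1,\dots,u_i\}$.

\begin{description}
\item[Algorithm ${\rm Cells}(W)$:]
\item[Step 1:] Let the list consist of $(\emptyset,\emptyset)$.
\item[Step 2:] For $i=1,\dots,s$, do the following:
\begin{description}
\item[Step 2-1:] Replace each listed $(T,K)$ by $(T,K+u_i)$ if the latter is a cell.
\item[Step 2-2:] For each bad triangle $P \subseteq W_i$ containing $u_i$, and each feasible $E \subseteq W_i$ with $u_i \in E$ and $|E| \leq 5$, compute ${\rm Cells}(W_{i-1} \cap N(P) \cap N(E))$.
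For each returned $(T',K')$, add $(T' \cup E, K')$ to the list.
\end{description}
\item[Step 3:] Return the list. \qed
\end{description}

\section{Proofs}\label{sec:proofs}
We begin with two lemmas on shattered sets.
The first says that the two sides of a deficient pair cannot both be heavy.

\begin{lem}\label{lem:halving}
If $T$ is feasible and $(Y,L)$ is deficient, then $\Phi(T \cup Y)+\Phi(T \cup L) \leq \Phi(T)$.
\end{lem}
\begin{proof}
Put $\mathcal{A} := \Sh(T \cup Y)$ and $\mathcal{B} := \Sh(T \cup L)$.
Both are contained in $\Sh(T)$.
No member of $\mathcal{A} \cup \mathcal{B}$ contains the pair $(Y,L)$, because $Y \cup L$ is infeasible.

Let $\tau \in \mathcal{A} \cap \mathcal{B}$.
Then $\tau + (Y,L)$ is shattered over $T$.
Indeed, each choice of sides is feasible, by $\tau \in \mathcal{A}$ or by $\tau \in \mathcal{B}$.
A clash could only occur between $Y$ and $L$, and $Y \cup L$ is an assignment.
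This gives $|\mathcal{A} \cap \mathcal{B}|$ members of $\Sh(T)$ outside $\mathcal{A} \cup \mathcal{B}$.
Hence $\Phi(T) \geq |\mathcal{A} \cup \mathcal{B}|+|\mathcal{A} \cap \mathcal{B}| = |\mathcal{A}|+|\mathcal{B}|$.
\end{proof}

The second lemma turns large shattered sets into minors.

\begin{lem}\label{lem:ramsey}
Let $\mathcal{C}$ be a hereditary class of independence systems with circuits of size at most $k$.
Suppose that its members have arbitrarily large sets of deficient pairs shattered over $\emptyset$.
Then for every $t$ there are a member of $\mathcal{C}$ and an independent set in it whose contraction is $tP_3$.
The member and the set can be constructed in time polynomial in $t$.
\end{lem}
\begin{proof}
(Making the pairs homogeneous).
Take a very large shattered set of pairs $(Y_i,L_i)$.
At most $3^c$ pairs have the same union.
By the sunflower lemma and the pigeonhole principle, we may pass to a large subset, indexed by $[N]$, and rename the elements so that
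\begin{align*}
Y_i \cup L_i = Q \cup (P \times \{i\}), \qquad Y_i = Q_Y \cup (Y \times \{i\}), \qquad L_i = Q_L \cup (L \times \{i\}).
\end{align*}
Here $Q = Q_Y \cup Q_L$ and $P = Y \cup L$ do not depend on $i$.

By Ramsey's theorem we may also assume that the independence of a subset of $Q \cup (P \times [N])$ of size at most $k$ is unchanged by order-preserving changes of its indices.
Since circuits have size at most $k$, the same holds for subsets of any size.
There are only finitely many possibilities for $Q_Y,Q_L,Y,L$ and for the rule deciding the independence of small sets.
So one possibility occurs for arbitrarily large $N$.
Use it to define independence for finite subsets of $Q \cup (P \times \mathbf{Q})$.
Every finite restriction of this system belongs to $\mathcal{C}$.

For $\Sigma \subseteq 2^P$ and $J \subseteq \mathbf{Q}$, a {\it $\Sigma$-selection in $J$} is a set $\bigcup_{i \in F} (X_i \times \{i\})$, where $F \subseteq J$ is finite and $X_i \in \Sigma$.
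The union of $Q$ with any $\{Y,L\}$-selection is independent.
To see this, use two further indices $i$ and $j$, and choose the sides $Y_i$ and $L_j$, which together contain $Q$.

(Obtaining a direct sum).
Consider triples $(Z,J,\Sigma)$ such that
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item $Z \supseteq Q$ is finite, and $J$ is a nonempty open interval containing no index used by $Z$;
\item $\{Y,L\} \subseteq \Sigma \subseteq 2^P$;
\item the union of $Z$ with every $\Sigma$-selection in $J$ is independent.
\end{itemize}
One such triple is $(Q,\mathbf{Q},\{Y,L\})$.
For each triple, the family
\begin{align*}
\Lambda := \{ X \subseteq P \mid Z \cup (X \times \{i\}) \text{ is independent}\}
\end{align*}
is the same for all $i \in J$, and it contains $\Sigma$.
Choose a triple minimizing $|\Lambda \setminus \Sigma|$.
We claim that $\Lambda=\Sigma$.

Suppose that $X \in \Lambda \setminus \Sigma$.
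By minimality, some $(\Sigma \cup \{X\})$-selection in $J$ has a dependent union with $Z$.
Take one that uses $X$ as few times as possible.
It uses $X$ at some index $i$.
Let $Z'$ be the union of $Z$ and the parts of this selection at indices other than $i$.
Let $J' \subseteq J$ be an open interval around $i$ that avoids those indices.
The union of $Z'$ with a $\Sigma$-selection in $J'$ is the union of $Z$ with a selection that uses $X$ fewer times, so it is independent.
Thus $(Z',J',\Sigma)$ is one of our triples.
Its family $\Lambda'$ is contained in $\Lambda \setminus \{X\}$, a contradiction.
This proves the claim.

It follows that, for finite $F \subseteq J$, restricting to $Z \cup (P \times F)$ and contracting $Z$ gives the direct sum of $|F|$ copies of $\Lambda$.

(Finding the paths).
The system $\Lambda$ is not a matroid.
Otherwise there would be $W \in \Lambda$ with $Y \subseteq W$ and $|W| \geq |L|$.
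Then $Q \cup (W \times \{i\})$ would be an independent set between $Y_i$ and $Y_i \cup L_i$ of size at least $|L_i|$, contrary to deficiency.

So $\Lambda$ has a fork $(Z_0;b,p,q)$.
Take $F \subseteq J$ of size $t$, and restrict to $Z \cup ((Z_0+b+p+q) \times F)$.
Contracting $Z \cup (Z_0 \times F)$ gives $tP_3$.
All data other than $F$ are fixed, so the circuits of the restriction can be listed in time polynomial in $t$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cover}.}
(Running time).
Apply Lemma~\ref{lem:ramsey} to the class of all systems with circuits of size at most $k$ and no $mP_3$ minor.
It shows that shattered sets in this class have size bounded in terms of $k$ and $m$.
A member of $\Sh(\emptyset)$ lies within one pattern of $I$, so the same bound applies to it.
There are $n^{O(1)}$ deficient pairs.
Hence $\Phi(\emptyset) \leq n^{O(1)}$, and each value of $\Phi$ can be computed in polynomial time.
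Step~2 considers $n^{O(\log n)}$ sets $T$ and spends polynomial time on each.

(Properties (a) and (b)).
Property~(a) is checked by the algorithm.
A nogood $X$ of $I$ has $\Phi(T \cup X)=0$, so it is also a nogood of $I_T$.
This gives~(b).

(Property (c)).
Let $S_0$ be feasible in $I$, and put $\theta := 4^k k(k+1)$.
We maintain feasible sets $T \subseteq S$, starting with $T=\emptyset$ and $S=S_0$.
For $X \subseteq U$, define
\begin{align*}
d(X) := \min\{ |R| \mid R \subseteq S \setminus T,\ \text{$X \cup (S \setminus R)$ is feasible in $I$} \},
\end{align*}
with $d(X)=+\infty$ if there is no such $R$.

Suppose that some $X$ with $|X| \leq c$ and $d(X) \leq \theta$ is not $T$-heavy.
Take $R$ attaining $d(X)$, and replace $S$ by $X \cup (S \setminus R)$ and $T$ by $T \cup X$.
The new sets are feasible and satisfy $T \subseteq S$.
The value $\Phi(T)$ is at least halved, and it remains positive.
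So there are at most $\log \Phi(\emptyset)$ replacements.
When they stop, we have
\begin{align*}
|T| \leq c \log \Phi(\emptyset), \qquad |S_0 \setminus S| \leq \theta \log \Phi(\emptyset) = O(\log n),
\end{align*}
and
\begin{align}\label{eq:stop}
\text{every $X$ with $|X| \leq c$ and $d(X) \leq \theta$ is $T$-heavy.}
\end{align}
Fix these final $S$ and $T$.
Subsets of $S$ have $d=0$, so by~(\ref{eq:stop}) the set $S$ is feasible in $I_T$, and so is $S_0 \cap S$.
It remains to prove that $I_T$ has the JWP.

First we prove a strong converse of~(\ref{eq:stop}):
\begin{align}\label{eq:gap}
\text{every $T$-heavy $X$ with $|X| \leq k$ satisfies $d(X) \leq k(k+1)$.}
\end{align}
Since $X$ is $T$-heavy, $T \cup X$ is feasible.
Let $R_0$ be the set of literals of $S$ that clash with a literal of $X$.
Then $|R_0| \leq k$, the set $R_0$ avoids $T$, and $A := X \cup (S \setminus R_0)$ is an assignment.
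For a nogood $B \subseteq A$ of $I$, call $B \setminus (X \cup T)$ its {\it petal}.
Petals are nonempty subsets of $S \setminus T$.

Suppose that nogoods $B_1,\dots,B_{k+1} \subseteq A$ have pairwise disjoint petals.
Put $Z := T \cap \bigcup_i B_i$ and $Y := Z \cup X$, and let $L$ be the union of $Z$ and the $k+1$ petals.
Both $Y \subseteq T \cup X$ and $L \subseteq S$ are feasible.
The set $Y \cup L \subseteq A$ has size at most $k+k(k+1)=c$.
A feasible $W$ with $Y \subseteq W \subseteq Y \cup L$ omits a literal of each petal, so
\begin{align*}
|W| \leq |Y \cup L|-(k+1) \leq |L|+|X|-(k+1) < |L|.
\end{align*}
Thus $(Y,L)$ is deficient.
But $Y$ is $T$-heavy because $T \cup Y = T \cup X$, and $L$ is $T$-heavy by~(\ref{eq:stop}).
This contradicts Lemma~\ref{lem:halving}.

Hence a maximal family of pairwise disjoint petals has at most $k$ members.
Their union has size at most $k^2$ and meets every nogood in $A$.
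Removing this union and $R_0$ from $S$ proves~(\ref{eq:gap}).

Next, let $X$ be feasible in $I_T$.
Each $X' \subseteq X$ with $|X'| \leq k$ is $T$-heavy.
Choose a set $R_{X'}$ attaining $d(X')$, and let $R$ be the union of these sets.
A nogood of $I$ or a clashing pair inside $X \cup (S \setminus R)$ has at most $k$ literals.
It would therefore lie inside some $X' \cup (S \setminus R_{X'})$, which is impossible.
By~(\ref{eq:gap}), we obtain
\begin{align}\label{eq:sum}
d(X) \leq 2^{|X|}k(k+1) \quad \text{for every $X$ feasible in $I_T$.}
\end{align}

Now suppose that $I_T$ does not have the JWP.
By Lemma~\ref{lem:fork}, one of its patterns has a fork $(Z;b,p,q)$ with $|Z| \leq 2k-4$.
Apply~(\ref{eq:sum}) to $Z+b$ and to $Z+p+q$, and take the union of the two removed sets.
This gives $R \subseteq S \setminus T$ with $|R| \leq \theta$ such that, for $Z^* := Z \cup (S \setminus R)$,
\begin{align*}
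Z^*+b \text{ and } Z^*+p+q \text{ are feasible in } I.
\end{align*}
The set $Z+b+p$ contains a nogood $X$ of $I_T$.
Since $X$ is not $T$-heavy, (\ref{eq:stop}) gives $d(X)>\theta$.
So $X \cup (S \setminus R)$ is infeasible in $I$.
The same argument applies to $Z+b+q$, and hence
\begin{align*}
Z^*+b+p \text{ and } Z^*+b+q \text{ are infeasible in } I.
\end{align*}
The last two displays imply $b,p,q \notin Z^*$.
Moreover $Z^*+b+p+q$ is an assignment, since any two of its literals lie together in $Z^*+b$, in $Z^*+p+q$, or in $\{b,p,q\}$.
Thus $(Z^*;b,p,q)$ is a fork of a pattern of $I$.

Lemma~\ref{lem:fork} gives $Z' \subseteq Z^*$ such that $(Z'+b,\,Z'+p+q)$ is a deficient pair of $I$.
The set $R$ shows that both sides have $d \leq \theta$.
By~(\ref{eq:stop}) both are $T$-heavy, contradicting Lemma~\ref{lem:halving}.
\qed

\paragraph{Proof of Lemma~\ref{lem:local}.}
Assume that $\gamma := |S|-|X|$ is positive.
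We construct feasible sets $X_0=X,X_1,\dots$, all of size $|X|$.

Given $X_j$, let $S_j$ consist of the literals of $S$ whose variables are not assigned by $X_j$.
Then $|S_j| \geq \gamma$, and $A_j := X_j \cup S_j$ is an assignment, whose pattern is a matroid.
If $X_j$ is not a base of this matroid, stop.
Otherwise let $X_{j+1}$ be a base containing the feasible set $(X_j \cap S) \cup S_j$.
Each step increases $|X_j \cap S|$ by at least $\gamma$.
So the construction stops at an index $\ell$ with $\ell\gamma \leq |X|$.

We show by downward induction on $j$ that there is a feasible $V_j$ with
\begin{align*}
|V_j|=|X|+1, \qquad |V_j \setminus X_j| \leq \ell-j+1.
\end{align*}
For $j=\ell$, add one literal of $A_\ell$ to $X_\ell$.
For $j<\ell$, obtain $X'$ from $X_j$ by deleting the literals that clash with a literal of $V_{j+1}$.
Since $X_j \cup X_{j+1} \subseteq A_j$ has no clash, only literals of $V_{j+1} \setminus X_{j+1}$ cause a deletion, and each causes at most one.
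Hence $|X'| \geq |X|-(\ell-j)$.
The set $X' \cup V_{j+1}$ is an assignment, so its pattern is a matroid.
In this matroid, augment $X'$ to a set $V_j$ of size $|X|+1$.
At most $\ell-j+1$ literals are added.

Since the local search stopped at $X$, the set $V_0$ shows that $\ell+1>t$.
Therefore $t\gamma \leq \ell\gamma \leq |X|$.
\qed

\paragraph{Proof of Theorem~\ref{thm:dichotomy}.}
(1).
Substitute $T_0$ into the instance.
This leaves an instance of arity $k$ on the free variables.
Its patterns are contractions of members of $\mathcal{C}$, so it is $m$-tame.
Let $\omega$ be the largest size of a feasible set in it.

Enumerate all sets of size at most $2C\varepsilon^{-1}\log n$.
Also run the local search with $t=\lceil 2/\varepsilon \rceil$ on every instance listed by Theorem~\ref{thm:cover}.
Return the largest feasible set found.
If $\omega \leq 2C\varepsilon^{-1}\log n$, the enumeration finds an optimum.
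Otherwise some listed instance has a feasible set of size at least $(1-\varepsilon/2)\omega$.
By Lemma~\ref{lem:local}, the local search then finds one of size at least $(1-\varepsilon/2)^2\omega \geq (1-\varepsilon)\omega$.

(2).
Suppose that a member of $\mathcal{C}$ has a $tP_3$ minor, obtained by contracting $Z$.
Shrink each of the $t$ forks $(Z;b_i,p_i,q_i)$ by Lemma~\ref{lem:fork}.
This gives $t$ deficient pairs shattered over $\emptyset$.
Since $t$ is arbitrary, Lemma~\ref{lem:ramsey} applies to $\mathcal{C}$.

We use the following result of Feige~\cite{Fei98}.
For some $\delta>0$, given a 3-CNF formula in which every variable occurs five times, it is NP-hard to distinguish satisfiability from the case that every truth assignment violates at least a $\delta$ fraction of the clauses.

Take such a formula with $s$ clauses.
Replace the occurrences of each variable $x$ by new variables $x_1,\dots,x_5$, and add the clauses $\neg x_j \vee x_{j+1}$, with indices modulo five.
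The new formula has $4s$ clauses and is satisfiable if the old one is.
If a truth assignment violates $v$ new clauses, then setting $x:=x_1$ violates at most $5v$ old clauses.
So the new formula has gap $\varepsilon_0 := \delta/20$.
After negating some variables, each variable has two positive occurrences and one negative occurrence.

Let $t$ be the number of new variables.
By Lemma~\ref{lem:ramsey}, construct a member of $\mathcal{C}$ with an independent set $T_0$ whose contraction is $tP_3$.
Identify $b_i$ with the negative occurrence of the $i$th variable, and $p_i,q_i$ with its positive occurrences.
Create a CSP variable for each clause, whose literals are the occurrences in that clause.
Create also a variable with a singleton domain for each element of $T_0$.
The nogoods are the circuits that are assignments.

Every pattern is a restriction of the chosen member, so it belongs to $\mathcal{C}$.
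An extension of $T_0$ is feasible exactly when it selects no two opposite occurrences of one variable.
Hence the optimum of the extension problem is the largest number of simultaneously satisfiable clauses.
\qed

\paragraph{Proof of Theorem~\ref{thm:concave}.}
We use three standard facts~\cite{Mur03}.
An M${}^\natural$-concave set function is submodular.
It remains M${}^\natural$-concave when some coordinates are fixed.
It can be maximized over the independent sets of a matroid in polynomial time, by M${}^\natural$-convex intersection.
Note also that the effective domain of $g$ contains $\emptyset$, so it is the family of independent sets of a matroid.

Put $t := \lceil C\varepsilon^{-1}\log n \rceil$.
For each $T_0 \in \mathcal{I}$ with $|T_0| \leq t$ and $g(T_0)>-\infty$, apply Theorem~\ref{thm:cover} to the contraction of $\mathcal{I}$ by $T_0$.
Maximize $X \mapsto g(T_0 \cup X)$ over each listed matroid, and return the best set $T_0 \cup X$.

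Let $S$ be optimal, so that $g(S) \geq 0$.
If $|S| \leq t$, then the choice $T_0=S$ gives an optimum.
Otherwise order $S$ greedily by largest marginal value, and let $T_0$ consist of the first $t$ elements.
By submodularity and the optimality of $S$,
\begin{align*}
g(T_0+u)-g(T_0) \leq g(T_0)/t \leq g(S)/t \qquad (u \in S \setminus T_0).
\end{align*}
For some $R \subseteq S \setminus T_0$ with $|R| \leq C\log n$, the set $S \setminus (T_0 \cup R)$ is independent in a listed matroid.
Submodularity gives $g(S)-g(S \setminus R) \leq |R|\,g(S)/t \leq \varepsilon g(S)$.
\qed

\paragraph{Proof of Theorem~\ref{thm:cells}.}
Every pair produced by the procedure is a cell.
The triangles chosen along a branch of the recursion are pairwise compatible, so the depth is less than $m$.
Each call makes $O(n^7)$ recursive calls.
Hence ${\rm Cells}(U)$ runs in time $n^{O(m)}$.

We prove by induction on $|W|$ that ${\rm Cells}(W)$ covers every feasible $S \subseteq W$.
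For this we show that, after round $i$, some listed cell covers $S_i := S \cap W_i$.
This holds for $i=0$.
Let $(T,K)$ cover $S_{i-1}$.
If $u_i \notin S$, then the cell still covers $S_i$ after Step~2-1.
Suppose that $u_i \in S$, so that $u_i \in N(T)$.
If $K+u_i$ has no bad triangle, then Step~2-1 produces a cell covering $S_i$.

Otherwise there is a bad triangle $P=\{u_i,v,w\}$ with $v,w \in K$.
Put $E := S_i \setminus N(P)$, which contains $u_i$.
All literals of $S_{i-1}$ are compatible with $u_i$, and all literals of $T$ are compatible with $v$ and $w$.
At most one literal of $S \cap K$ belongs to the variable of $v$.
At most one has infinite cost with $v$, since two such literals would form a bad triangle with $v$ inside $K$.
The same holds for $w$.
Thus $|E| \leq 5$.

The set $S_i \setminus E$ lies in $W_{i-1} \cap N(P) \cap N(E)$.
By induction it is covered by a cell $(T',K')$ returned in Step~2-2.
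Then $(T' \cup E,K')$ covers $S_i$.

To solve the instance, discard the cells in which some variable has no literal in $T \cup K$, and apply Theorem~\ref{thm:CZ} to each of the others.
\qed

\paragraph{Proof of Theorem~\ref{thm:binary}.}
Both tractability statements follow from Theorem~\ref{thm:cells}.
For the hardness in~(1), the class contains $tP_3$ for every $t$.
So the reduction in the proof of Theorem~\ref{thm:dichotomy}(2) applies with $T_0=\emptyset$.
It remains to prove the hardness in~(2).

(Constructing patterns).
By Conditions~1 and~3, the class contains patterns made of arbitrarily many bad triangles, with cost $0$ between different triangles.
Name the elements of each triangle $b,p,q$ so that $h_{pq}$ is its smallest cost, and order the triangles.
Color each pair of triangles by the way their six costs compare with each other and with $\Omega$.
By Ramsey's theorem, one fixed color has arbitrarily large homogeneous sets.
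For $t$ triangles, this color determines all comparisons among the $3t$ costs and the elements of $\Omega$.
We can choose values realizing these comparisons in time polynomial in $t$.
By Condition~2, the resulting pattern belongs to $\mathcal{C}$.

(A gadget).
In each triangle put $\alpha := h_{pq}$, and choose a rational $\beta$ with $\alpha<\beta<\min\{h_{bp},h_{bq}\}$.
Give $p$ and $q$ the unary cost $-\beta$, and give $b$ the unary cost $\mu := \alpha-2\beta$.
The subsets $\{b\}$ and $\{p,q\}$ both have cost $\mu$.
Up to exchanging $p$ and $q$, the other subsets are $\emptyset$, $\{p\}$, $\{b,p\}$ and $\{b,p,q\}$.
Their costs exceed $\mu$ by
\begin{align*}
2\beta-\alpha, \qquad \beta-\alpha, \qquad h_{bp}-\beta, \qquad (h_{bp}-\beta)+(h_{bq}-\beta)+\alpha,
\end{align*}
respectively.
All four quantities are positive.

(The reduction).
Exact cover by 3-sets is NP-complete even when each element lies in at most three sets~\cite{GJ79}.
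We may assume that each element lies in at least one set.
Create a variable for each element.
For each 3-set, take two triangles $(b,p,q)$ and $(b',p',q')$ with the unary costs above, and one literal $z$ of unary cost $0$ from a third triangle.
Put $p,q,q'$ into the domains of the three elements of the set, one in each.
Create two more variables with domains $\{b,p'\}$ and $\{b',z\}$.
By Condition~1, all cost patterns of this instance belong to $\mathcal{C}$.

The cost of a complete assignment is at least the sum of the values $\mu$ over the full triangles used.
Equality holds exactly when the assignment meets each of these triangles in one of its two cheapest subsets.
For each 3-set, the selected literals are then either $\{b,b'\}$ or $\{p,q,p',q',z\}$.
So the 3-set supplies the values of none or of all of its three elements.
Hence the bound is attained if and only if an exact cover exists.

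Finally, adding one constant to all unary costs makes them nonnegative and shifts the cost of every complete assignment by the same amount.
\qed

\end{document}
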